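# A short proof of the Grinevich–Novikov isometry theorem for singular finite-gap operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grinevich and Novikov showed that a real periodic finite-gap Schrödinger operator with poles on the real line is diagonalized by the Baker–Akhiezer Fourier transform, which is an isometry of indefinite inner products. We give a short proof. By a symmetry argument, the inversion formula need only be checked on test functions supported away from the poles, and there it follows from Cauchy's theorem. The proof covers poles of any order, complex branch points, divisor points at infinity, and spectral contours with crossings.

## 1. Previous results and what is new

The theorem is the main result of [GN1, Chapter 2]. The argument there rests on two δ-function orthogonality relations. One is sketched, and the other is derived from the Cauchy–Baker–Akhiezer kernel and a theta-function formula for it. Contours with crossings ("critical contours") are postponed. That the image of the transform depends only on the poles is left, in general, as a conjecture.

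The missing completeness statement was proved in [GN2, Theorems 1 and 1″]; see also the survey [GN3]. This is the simplest complete proof known to me. It has three stages:

1. A chain of Darboux–Crum transformations produces a smooth complex potential.
2. The expansion theorem for that potential, which goes back to Krichever [K2], is proved by comparing the partial-sum kernel with the Dirichlet kernel.
3. The expansion is carried back by inverting an auxiliary higher-order operator.

On the line, the result is stated for compactly supported functions and contours without crossings.

**What is new.** The proof below uses no Cauchy–Baker–Akhiezer kernel, Darboux transformations or Dirichlet kernels. Write $\mathcal F$ for the transform and $\mathcal G$ for its proposed inverse. The argument is as follows.

1. Cauchy's theorem gives $\mathcal{GF}\phi=\phi$ for test functions $\phi$ supported away from the poles.
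2. The operator $\mathcal{GF}$ is its own transpose. So $\int(\mathcal{GF}f)\phi=\int f\phi$ for every singular $f$, and hence $\mathcal{GF}f=f$.
3. The operator $\mathcal{FG}$ commutes with multiplication by the eigenvalue and by the Bloch multiplier. This forces $\mathcal{FG}=I$.

Step 2 is the main simplification, since it makes it unnecessary to remove the poles. We obtain an isomorphism between explicit Schwartz-type spaces, also for critical contours. I have not found the critical case in the literature.

Step 1 is the classical contour method [T], which also underlies the sketch in [GN1]. Step 3 adapts the proof of Fourier inversion in [H, §7.1]. Test functions vanishing at the poles are used in [HHV] to prove a density theorem for exceptional Hermite polynomials. The only input from finite-gap theory is the construction of the Baker–Akhiezer function, recalled next.

## 2. Setting and statement

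### Spectral data

Let $\Gamma$ be the curve $w^2=R(u)$, where $R$ is a real monic polynomial of degree $2g+1$ with simple roots. Near the point $P$ at infinity write $u=k^2$, with $w\sim k^{2g+1}$. For $z=(u,w)$ put
$$z^*=(u,-w),\qquad \tau z=(\bar u,\bar w).$$

Let $D=D_0+rP$ with $0\le r\le g$, where $D_0=\gamma_1+\dots+\gamma_{g-r}$ consists of finite points. We make the usual non-speciality assumption $\gamma_i\ne\gamma_j^*$ for $i\neq j$. We assume that $D$ is *real*, that is, $\tau D=D^*$. Put
$$d\mu=\prod_{j=1}^{g-r}\bigl(u-u(\gamma_j)\bigr)\,\frac{du}{2w}.$$
On $\Gamma\setminus P$ this form is holomorphic with divisor $D_0+D_0^*$. Near $P$,
$$d\mu=k^{-2r}\bigl(1+O(k^{-2})\bigr)\,dk. \tag{1}$$

The Baker–Akhiezer function $\Psi$ and the operator $L$ come from the following classical construction; see [K1], and [SW, §§5, 6, 8] for arbitrary divisors. There is an entire function $\theta\not\equiv0$ such that, whenever $\theta(x)\neq0$, there is a unique meromorphic function $\Psi(x,\cdot)$ on $\Gamma\setminus P$ with poles bounded by $D_0$ and with
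$$\Psi(x,z)=(ik)^re^{ikx}\,\xi(x,1/k)\quad\text{near }P,\qquad \xi(x,\cdot)\text{ holomorphic},\quad \xi(x,0)=1. \tag{2}$$
The products $\theta\Psi$ and $\theta\xi$ are jointly holomorphic, apart from the poles at $D_0$. Moreover
$$L\Psi=u\Psi,\qquad L=-\partial_x^2+U(x),$$
with $U$ meromorphic. Uniqueness and $\tau D=D^*$ give
$$\overline{\Psi(x,\tau z)}=\Psi(x,z^*)\qquad(x\in\mathbb R). \tag{3}$$
In particular $U$ is real.

### The contour

As in [GN1], we assume $U(x+T)=U(x)$ for some $T>0$. The Riccati equation determines the Laurent series of $\Psi_x/\Psi$ at $P$ from $U$, so $\Psi_x/\Psi$ is periodic too. Hence
$$\Psi(x+T,z)=\rho(z)\Psi(x,z).$$
The multiplier $\rho$ has no zeros or poles on $\Gamma\setminus P$, because the order of $\Psi(x,\cdot)$ at a given point is the same for generic $x$. Write $\rho=e^{iTp}$, with $p=k+O(1/k)$ near $P$. Liouville's theorem and (3) give
$$\rho(z^*)=1/\rho(z)=\overline{\rho(\tau z)}. \tag{4}$$

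The *canonical contour* is
$$\kappa_0=\{z\neq P:\ |\rho(z)|=1\}=\{\operatorname{Im}p=0\}.$$
It is oriented by $dp>0$, that is, as the boundary of $\{\operatorname{Im}p>0\}$. By (4), it is invariant under $\tau$ and under $z\mapsto z^*$, and the latter map reverses its orientation.

Near $P$ the contour has two ends, $p\to\pm\infty$, and the rest of it is compact. Near $z_0\in\kappa_0$ choose a coordinate $t$ with $p-p(z_0)=t^m$. There $\kappa_0$ consists of the $m$ diameters $\{t^m\in\mathbb R\}$. We have $m=1$ except at finitely many *crossings*.

### The space on the contour

Call a function on $\kappa_0$ *smooth* near $z_0$ if it is $C^\infty$ on each diameter and has the same Taylor series in $t$ at $z_0$ on all of them. For $m=1$ this is ordinary smoothness.

The space $H=H_{D,\kappa_0}$ consists of the functions $a$ such that:

- $t^\nu a$ is smooth near each $z_0\in\kappa_0$, where $\nu\ge0$ is the multiplicity of $z_0$ in $D_0$;
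- $a$ and all its derivatives decrease rapidly as $p\to\pm\infty$.

Its inner product is
$$\langle a,b\rangle_{\kappa_0}=\int_{\kappa_0}a(z)\,\overline{b(\tau z)}\,d\mu .$$
The zeros of $d\mu$ cancel any poles of the other two factors.

### The space on the line

Let $X=\{x_j\}$ be the set of real poles of $U$. By Lemma 1 below, $U\sim n_j(n_j+1)(x-x_j)^{-2}$ with integers $n_j\geq1$. Let $\mathcal A_n$ be the algebra of $C^\infty$ germs $h(y)$ at $0$ with
$$h'(0)=h'''(0)=\dots=h^{(2n-1)}(0)=0 .$$
Call $f\in C^\infty(\mathbb R\setminus X)$ *admissible* if $y^{n_j}f(x_j+y)\in\mathcal A_{n_j}$ for all $j$. For $n_j=1$ this is the condition $f=\alpha_j/y+O(y)$ of [GN1]. In general it is the condition of [GN2]. Put
$$s(x)=\prod_{x_j\in[0,T)}\bigl(1-e^{2\pi i(x-x_j)/T}\bigr)^{n_j},$$
$$\tilde H_L=\{f\text{ admissible}:\ sf\text{ is a Schwartz function}\}.$$
This space depends only on the poles $x_j$ and the numbers $n_j$.

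Integrals in $x$ are Hadamard finite parts: one takes the constant term, as $\varepsilon\to0$, of the integral over $\{\operatorname{dist}(x,X)>\varepsilon\}$. A product of two admissible functions lies locally in $y^{-2n_j}\mathcal A_{n_j}$, so it has no $y^{-1}$ term. For meromorphic functions this is therefore the rule of [GN1], which is to go round each pole on either side. Taylor's formula on each period gives, with $M=2\max n_j$ (or $M=0$ if $X$ is empty),
$$\Bigl|\int h\,s^{-2}\,dx\Bigr|\le C\max_{i\le M}\ \sup_x\,(1+x^2)\,|h^{(i)}(x)|. \tag{5}$$
The inner product on $\tilde H_L$ is $\langle f,h\rangle=\int f\bar h\,dx$.

### The theorem

Following [GN1], define
$$\mathcal Ff(z)=\frac1{\sqrt{2\pi}}\int f(x)\Psi(x,z)\,dx,\qquad
\mathcal Ga(x)=\frac1{\sqrt{2\pi}}\int_{\kappa_0}a(z)\Psi(x,z^*)\,d\mu .$$

**Theorem.**

1. *We have $\tau^*d\mu=\overline{d\mu}$. On each component of $\kappa_0$ fixed pointwise by $\tau$, the density $d\mu/dp$ is real, does not change sign, and vanishes only at branch points lying in $D$. If all roots of $R$ are real, every component is of this kind. Then $H$ is the orthogonal sum of the function spaces of the components, each with the ordinary product $\int a\bar b\,|d\mu|$ taken with the sign of $d\mu/dp$.*

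2. *The maps $\mathcal F:\tilde H_L\to H$ and $\mathcal G:H\to\tilde H_L$ are mutually inverse isomorphisms, and*
$$\langle\mathcal Ff,\mathcal Fh\rangle_{\kappa_0}=\langle f,h\rangle .$$
*These products are indefinite exactly when $U$ has a real pole. The operator $L$ acts in $\tilde H_L$ and is symmetric. The map $\mathcal F$ turns it into multiplication by $u$, and its spectrum is $u(\kappa_0)$.*

3. *If $D$ contains $P$, then $d\mu$ is holomorphic on $\Gamma$.*

Section 6 compares this wording with that of [GN1].

## 3. The maps are well defined

The first lemma is due to Duistermaat and Grünbaum [DG, Proposition 3.3]. We include the proof.

**Lemma 1.** *Let $x_0\in\mathbb R$ and $y=x-x_0$. There is an integer $n\ge0$ such that $V=U-n(n+1)y^{-2}$ lies in $\mathcal A_n$. The space $y^{-n}\mathcal A_n$ is preserved by $L$ and contains $\Psi(\cdot,z)$ for every finite $z\notin D_0$.*

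*Proof.* For large $|u|$, the solutions $\Psi(\cdot,z)$ and $\Psi(\cdot,z^*)$ are independent by (2). So all solutions of $L\psi=u\psi$ are meromorphic. Choose two with distinct orders at $x_0$. Their Wronskian is constant, so the orders are $-n$ and $n+1$ for some integer $n\geq 0$. Hence
$$U=u+\psi''/\psi=n(n+1)y^{-2}+\sum_{i\ge1}v_iy^{i-2}.$$
For any $u$, a meromorphic solution now has the form $y^{-n}\sum_{j\ge0}c_jy^j$, where
$$j(2n+1-j)\,c_j=u\,c_{j-2}-\sum_{i=1}^jv_ic_{j-i}. \tag{6}$$

Suppose $v_q\ne0$ for some odd $q\le2n+1$, and take the least such $q$. Put $c_0=1$. Then $c_j$ is a polynomial in $u$ for $j\le 2n$, and $c_j=0$ for odd $j<q$. By induction on $j\le 2n+1$, the right side of (6) has the following leading term:

- for $j=2l>0$, a positive multiple of $u^l$;
- for $j=q+2l$, a positive multiple of $-v_qu^l$.

At $j=2n+1$ the left side is zero. Since a solution with $c_0=1$ exists for all large $u$, this is a contradiction.

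So $v_1=v_3=\dots=v_{2n+1}=0$, which means $V\in\mathcal A_n$. Now (6) gives $c_1=c_3=\dots=c_{2n-1}=0$ for every $u$. Finally,
$$y^nL(y^{-n}h)=-h''+2nh'/y+Vh .$$
The first two terms send $y^j$ to $j(2n+1-j)y^{j-2}$, so the right side lies in $\mathcal A_n$ whenever $h$ does. ∎

The second lemma is proved as for the ordinary Fourier transform.

**Lemma 2.** *The operator $L$ preserves $\tilde H_L$ and is symmetric. We have $\mathcal F\tilde H_L\subset H$ and $\mathcal GH\subset\tilde H_L$. Both maps intertwine $L$ with multiplication by $u$, and the shift $f(x)\mapsto f(x-T)$ with multiplication by $\rho$. For $a\in H$ and $h\in\tilde H_L$,*
$$\int(\mathcal Ga)\,h\,dx=\int_{\kappa_0}a(z)\,\mathcal Fh(z^*)\,d\mu . \tag{7}$$

*Proof.* **The operator $L$.** Let $f\in\tilde H_L$. Then $Lf$ is admissible by Lemma 1, and $s^3Lf$ is Schwartz. By Taylor's formula, its smooth quotient $sLf$ is Schwartz too.

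Next, $(Lf)h-f(Lh)=W'$ with $W=fh'-f'h$. The boundary terms $W(x_j+\varepsilon)-W(x_j-\varepsilon)$ are odd in $\varepsilon$, so they have no constant term. Thus $\int (Lf)h=\int f\,Lh$, both for $h\in\tilde H_L$ and for $h=\Psi(\cdot,z)$ with $z\in\kappa_0\setminus D_0$. Since $U$ is real, $L$ is symmetric. Also $\mathcal FLf=u\,\mathcal Ff$.

**The kernel.** Locally in $z$, write $s(x)\Psi(x,z)=e^{ipx}\chi(x,z)$. Then $\chi$ is periodic in $x$. By Lemma 1, the functions $t^\nu\chi$ near a finite point and $p^{-r}\chi$ near $P$ are jointly holomorphic for $x$ near $\mathbb R$. So each of their derivatives is bounded uniformly in $x\in\mathbb R$.

**The map $\mathcal F$.** By (5) we may differentiate along $\kappa_0$ under the integral sign. Thus $t^\nu\mathcal Ff$ is smooth, its derivatives being given by the same formula on every diameter. At the ends, each $p$-derivative of $\mathcal Ff$ is $O(|p|^{r+M})$. The same bound holds for $u^N\mathcal Ff=\mathcal FL^Nf$ for every $N$. Hence $\mathcal Ff\in H$.

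**The map $\mathcal G$.** The integrand defining $s\,\mathcal Ga$ has no poles, and the integral converges uniformly in $x$ together with all $x$-derivatives. So $\mathcal Ga$ is admissible and $L\mathcal Ga=\mathcal G(ua)$. By (5) we may also exchange the two integrals, which gives (7).

For the decay, use a finite partition of unity on $\kappa_0$ that is constant near the crossings. Each derivative of $s\,\mathcal Ga$ becomes a finite sum of integrals $\int_{\mathbb R}e^{-ipx}B(x,p)\,dp$. Here $B$ is Schwartz in $p$, uniformly in $x$, so integration by parts gives $O(|x|^{-N})$ for every $N$.

The smoothness of $B$ needs a check only at a crossing $z_0$. There, with $q=p-p(z_0)$,
$$B=\sum_{t^m=q}\frac{b(x,t)}{m\,t^{m-1}},\qquad b\text{ smooth in }t\text{, uniformly in }x.$$
A Taylor monomial $t^j$ of $b$ contributes the polynomial $q^{(j+1)/m-1}$ if $m$ divides $j+1$, and $0$ otherwise. The Taylor remainder of order $J$ contributes a function whose $i$-th derivative is $O(|q|^{(J+1)/m-1-i})$. Since $J$ is arbitrary, $B$ is smooth.

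The statements about the shift follow from $\Psi(x+T,z)=\rho\Psi(x,z)$ and (4). ∎

Each estimate above involves finitely many seminorms. So $\mathcal F$ and $\mathcal G$ are also continuous in the natural Schwartz topologies.

## 4. Proof of the theorem

### Step 1. Inversion away from the poles

Let $\phi\in C_c^\infty(\mathbb R\setminus X)$ and $x\notin X$. Then
$$2\pi\,\mathcal{GF}\phi(x)=\int_{\kappa_0}(\omega_++\omega_-),\qquad
\omega_\pm=\Bigl(\int_{\pm(y-x)>0}\phi(y)\Psi(y,z)\,dy\Bigr)\Psi(x,z^*)\,d\mu .$$
The forms $\omega_\pm$ are holomorphic on $\Gamma\setminus P$, because $d\mu$ vanishes on $D_0+D_0^*$. Near $P$, (1) and (2) give
$$\Psi(y,z)\Psi(x,z^*)\,d\mu=e^{ip(y-x)}\bigl(1+O(1/p)\bigr)\,dp .$$
The error term and its $y$-derivatives are $O(1/p)$ uniformly on the support of $\phi$. Two integrations by parts in $y$ give
$$\omega_\pm=\Bigl(\pm\frac{i\phi(x)}p+O(p^{-2})\Bigr)dp\qquad\text{for }\pm\operatorname{Im}p\ge0 .$$

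Remove from $\Gamma$ the small disc $|p|>K$ about $P$. Apply Cauchy's theorem to $\omega_\pm$ on what remains of $\{\pm\operatorname{Im}p>0\}$. Its boundary consists of the truncated contour and a half-circle $|p|=K$. On the half-circle, taken counterclockwise, $\int dp/p=i\pi$. So each of $\omega_+$ and $\omega_-$ has integral $\pi\phi(x)+O(1/K)$ over the truncated contour. Letting $K\to\infty$ gives
$$\mathcal{GF}\phi=\phi .$$
This is an equality in $\tilde H_L$, whose elements are functions on $\mathbb R\setminus X$.

### Step 2. Inversion and isometry on all of $\tilde H_L$

For $f,h\in\tilde H_L$, formula (7) gives
$$\int(\mathcal{GF}f)\,h\,dx=\int_{\kappa_0}\mathcal Ff(z)\,\mathcal Fh(z^*)\,d\mu . \tag{8}$$
The right side is symmetric in $f$ and $h$, because $z\mapsto z^*$ reverses both the sign of $d\mu$ and the orientation of $\kappa_0$. So for every $\phi\in C_c^\infty(\mathbb R\setminus X)$,
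$$\int(\mathcal{GF}f)\,\phi\,dx=\int f\,(\mathcal{GF}\phi)\,dx=\int f\phi\,dx .$$
Therefore $\mathcal{GF}f=f$.

By (3), $(\mathcal F\bar h)(z^*)=\overline{\mathcal Fh(\tau z)}$. Replacing $h$ by $\bar h$ in (8) now gives
$$\langle f,h\rangle=\langle\mathcal Ff,\mathcal Fh\rangle_{\kappa_0}.$$

### Step 3. Surjectivity

Put $E=\mathcal{FG}-I$. By Step 2, $E\mathcal F=0$. By Lemma 2, $E$ commutes with multiplication by $u$ and by $\rho$.

Let $z_0\in\kappa_0\setminus D_0$ be a point, not a crossing, with $\rho(z_0)\ne\pm1$ and $\Psi(\cdot,z_0)\not\equiv0$. Only a discrete set of points is excluded. Given $a\in H$, choose a test function $\phi$ with $\mathcal F\phi(z_0)=a(z_0)$, and put $b=a-\mathcal F\phi$. Then $b(z_0)=0$.

By (4), $\rho(z_0^*)\neq\rho(z_0)$. In particular $z_0^*\ne z_0$, so $u-u(z_0)$ has just two zeros, $z_0$ and $z_0^*$, both simple. Let $\eta$ be a cutoff with small support that equals $1$ near $z_0^*$. Then
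$$b_1=\frac{\eta\,b}{\rho-\rho(z_0)},\qquad b_2=\frac{(1-\eta)\,b}{u-u(z_0)}$$
both belong to $H$. Hence
$$Ea=Eb=\bigl(\rho-\rho(z_0)\bigr)Eb_1+\bigl(u-u(z_0)\bigr)Eb_2 ,$$
which vanishes at $z_0$. Such points $z_0$ are dense, so $\mathcal{FG}=I$.

### The remaining assertions

**Spectrum.** The operator $L-\lambda$ is conjugate to multiplication by $u-\lambda$ on $H$. If $\lambda\notin u(\kappa_0)$, multiplication by $(u-\lambda)^{-1}$ is a continuous inverse. If $\lambda=u(z_0)$ with $z_0\in\kappa_0$, then $t^\nu a$ vanishes at $z_0$ for every $a$ in the range, so the map is not onto.

**Indefiniteness.** If $X$ is empty, the product is that of $L^2$. Otherwise take $f=y^{-n_j}\eta(y)$, where $y=x-x_j$ and $0\le\eta\le1$ is a cutoff with small support that equals $1$ near $0$. The finite part of $\int_{\mathbb R}y^{-2n_j}dy$ is zero, so
$$\langle f,f\rangle=\int y^{-2n_j}(\eta^2-1)\,dy<0.$$
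Nonzero test functions have positive square. This completes part 2.

**Part 1.** The polynomial $\prod(u-u(\gamma_j))$ is real, so $\tau^*d\mu=\overline{d\mu}$. Thus $d\mu$ is real on the smooth curve $\operatorname{Fix}\tau$. Suppose it vanishes at a finite point $z=\tau z$. One of $z,z^*$ lies in $D_0$, and then both do, since $\tau D_0=D_0^*$. By non-speciality, $z=z^*$ is a branch point occurring once in $D_0$. The zero of $d\mu$ is then double, so the sign does not change.

By (4), $\operatorname{Fix}\tau\setminus P\subset\kappa_0$. If all roots of $R$ are real, $\Gamma\setminus\operatorname{Fix}\tau$ consists of two copies of the $u$-plane slit along $\{u\in\mathbb R:R(u)\ge0\}$. Near $P$ they are given by $\operatorname{Im}k>0$ and $\operatorname{Im}k<0$. The harmonic function $\operatorname{Im}p$ vanishes on the slits and equals $\operatorname{Im}k+o(1)$ at $P$. By the maximum principle it is positive on the first copy and negative on the second. So $\kappa_0=\operatorname{Fix}\tau\setminus P$ and $\langle a,b\rangle_{\kappa_0}=\int a\bar b\,d\mu$. This gives the stated decomposition.

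**Part 3.** In the coordinate $\zeta=1/k$, formula (1) reads $d\mu=-\zeta^{2r-2}(1+O(\zeta^2))\,d\zeta$. This is holomorphic when $r\ge1$. ∎

## 5. A fixed Bloch multiplier

The direct-integral description of $\tilde H_L$ in [GN1], the theorem of [GN1, Appendix 2], and the expansion in [GN2, Theorem 1] follow by periodization.

For $|\beta|=1$, let $\tilde H_L(\beta)$ be the space of admissible $h$ with $h(x+T)=\beta h(x)$. Put $Z=\rho^{-1}(\beta)$ and $\mu'=d\mu/dp$. Exclude the finitely many $\beta$ for which $Z$ contains a zero of $dp$ or of $d\mu$. For $z\in Z$ set
$$\hat h(z)=\int_{\mathbb R/T\mathbb Z}h(x)\Psi(x,z^*)\,dx .$$

**Corollary.** *The map $h\mapsto\hat h$ is a bijection from $\tilde H_L(\beta)$ onto the rapidly decreasing sequences on $Z$. Moreover*
$$h=\frac1T\sum_{z\in Z}\mu'(z)\,\hat h(z)\,\Psi(\cdot,z),\qquad
\int_{\mathbb R/T\mathbb Z}h_1\bar h_2\,dx=\frac1T\sum_{z\in Z}\mu'(z)\,\hat h_1(z)\,\overline{\hat h_2(\tau z)} .$$
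*After multiplication by $s$, the first series converges uniformly with all derivatives.*

*Proof.* For $f\in\tilde H_L$ put $f_\beta=\sum_{l\in\mathbb Z}\beta^{-l}f(\cdot+lT)$, which lies in $\tilde H_L(\beta)$. Every $h\in\tilde H_L(\beta)$ has this form. Indeed, take $f=\eta h$, where $\eta\in C_c^\infty(\mathbb R)$ is constant near each pole and $\sum_l\eta(\cdot+lT)=1$.

Unfolding the integral gives $\widehat{f_\beta}(z)=\sqrt{2\pi}\,\mathcal Ff(z^*)$. The points of $Z$ near $P$ are equally spaced in $p$, and $\mathcal F$ maps onto $H$. So the sequences $\hat h$ are exactly the rapidly decreasing ones.

Fix $x\notin X$, and let $S(\vartheta)$ be the value at $x$ of the first series, for $h=f_\beta$ and $\beta=e^{i\vartheta}$. In the formula $f=\mathcal{GF}f$, substitute $z\mapsto z^*$ and $d\mu=\mu'\,d\vartheta/T$. This gives
$$f(x+lT)=\frac1{2\pi}\int_0^{2\pi}e^{il\vartheta}S(\vartheta)\,d\vartheta .$$
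So the integrable function $S$ has the same Fourier coefficients as $\vartheta\mapsto f_{e^{i\vartheta}}(x)$. Both are continuous away from the excluded values, so they agree there. This proves the expansion, and with it injectivity. Pairing the expansion with $\bar h_2$ and using (3) gives the second formula. ∎

The number of negative squares on $\tilde H_L(\beta)$ is therefore
$$\#\{z\in Z:\ \tau z=z,\ \mu'(z)<0\}+\tfrac12\,\#\{z\in Z:\ \tau z\ne z\}.$$
It is finite, since $\tau z=z$ and $\mu'>0$ on $\kappa_0$ near $P$. For real branch points the second term is absent, and this is the count in [GN1, Appendix 2].

## 6. Comparison with the wording of [GN1]

**Normalization.** The factor $1/2$ in $d\mu$ gives the normalization $d\mu\sim dk$ for finite divisors, which [GN1, Chapter 1] uses to define the transforms. The form is "nonzero" with the exception noted in part 1: it has a double zero at any finite branch point lying in $D$.

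**The involution $\tau$.** The theorem in [GN1] displays the product as $\int a\bar b\,d\mu$, while the definition in its Chapter 1 includes $\tau$. The two agree when the branch points are real. A non-real branch point lies on $\kappa_0$ by (4), and multiplication by a non-real function $u$ cannot be symmetric for $\int a\bar b\,d\mu$. So in that case $\tau$ is necessary, and the description by signs applies to the components fixed by $\tau$.

**Decay.** The exact spaces are left open in [GN1], which mentions the condition $a=o(k^{-1+\epsilon})$. If $L$ is to act in $\tilde H_L$, then $H$ must be invariant under multiplication by $u$, and this forces rapid decay.

Under the weak condition alone, $\mathcal G$ would not even be injective. Take $r=0$ and
$$a(z)=\lim_{x\to x_j}(x-x_j)^{n_j}\Psi(x,z)=e^{ipx_j}O(1/p).$$
This function is not identically zero, by the proof of Lemma 1. But Cauchy's theorem and Jordan's lemma give $\mathcal Ga(x)=0$ for all $x\notin X$.

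Slowly decaying functions are recovered by completion. For instance, if $D_0$ misses $\kappa_0$, then $H$ is dense in $L^2(\kappa_0,|d\mu|)$, on which $\langle\cdot,\cdot\rangle_{\kappa_0}$ is continuous. So $\mathcal F$ extends to an isometry from the completion of $\tilde H_L$ in the norm $\|\mathcal Ff\|_{L^2}$ onto that space.

## References

[DG] J. J. Duistermaat, F. A. Grünbaum, Differential equations in the spectral parameter, *Comm. Math. Phys.* 103 (1986), 177–240.

[GN1] P. G. Grinevich, S. P. Novikov, Singular finite-gap operators and indefinite metrics, *Russian Math. Surveys* 64:4 (2009), 625–650; arXiv:0903.3976. Chapter numbers refer to the arXiv version.

[GN2] P. G. Grinevich, S. P. Novikov, Singular soliton operators and indefinite metrics, *Bull. Braz. Math. Soc.* 44 (2013); arXiv:1103.2505.

[GN3] P. G. Grinevich, S. P. Novikov, Singular solitons and spectral meromorphy, *Russian Math. Surveys* 72:6 (2017), 1083–1107.

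[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.

[HHV] W. A. Haese-Hill, M. A. Hallnäs, A. P. Veselov, Complex exceptional orthogonal polynomials and quasi-invariance, arXiv:1509.07008.

[K1] I. M. Krichever, Integration of nonlinear equations by the methods of algebraic geometry, *Funct. Anal. Appl.* 11 (1977), 12–26.

[K2] I. M. Krichever, Spectral theory of finite-zone nonstationary Schrödinger operators. A nonstationary Peierls model, *Funct. Anal. Appl.* 20 (1986), 203–214.

[SW] G. Segal, G. Wilson, Loop groups and equations of KdV type, *Publ. Math. IHÉS* 61 (1985), 5–65.

[T] E. C. Titchmarsh, *Eigenfunction Expansions Associated with Second-Order Differential Equations, Part I*, Oxford, 1946.
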